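# Uniqueness of the mirror group and isomorphisms of orbifolds of Gepner models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mutual locality assigns an $N=(2,2)$ superconformal theory to a set of levels and an admissible group, and passing to the mirror group gives the mirror theory. We prove the converse: the theory determines the levels and the group, up to an explicit list of identifications. We allow all abelian phase orbifolds, with arbitrary discrete torsion. The identifications are the permutations of the factors and four moves at levels 1, 2 and 4. At $c=9$ the list is proved complete for every orbifold of 156 of the 168 products of minimal models, namely those with at least one level other than 1, 2 and 4. As consequences we find all mirror partners of a given orbifold in this class, and the full symmetry group of the orbifolds without extra currents.

## 1 Introduction

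A supersymmetric string vacuum in four dimensions can be built from a Calabi–Yau manifold [1] or from an $N=(2,2)$ superconformal theory with $c=9$ [2]. The basic solvable examples are the orbifolds $M_{\mathbf k}/G_{adm}$ of products of minimal models. Greene and Plesser [3] found that they come in mirror pairs. Belavin and Parkhomenko [4] derived their fields from locality and supersymmetry. They showed that the local fields are selected by a second group $G^*_{adm}$, and that exchanging the two groups gives the mirror model. This approach was developed in [5] and extended to ADE factors in [6]. Discrete torsion was treated in [7–9], and Nishikawa and Watari [10] have recently determined the mirror map for general data.

All these results lead from the data to the theory. They do not say when different data give the same theory, or whether $G^*_{adm}$ is the only group that gives the mirror. The uniqueness of mirror data is raised as a question in [10], and the enumeration in [9] takes orbifolds to be distinct unless they differ by a permutation of the factors. Comparing modular invariants does not settle the matter. An invariant is written in the characters of a chosen set of minimal models, and an isomorphism need not respect that choice.

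In this article we solve the reverse problem. The argument has the following steps.

First we give five moves on the data that preserve the theory. Then we find all holomorphic currents of zero $U(1)$ charge. Apart from the currents of the individual factors, they occur only at levels 1, 2 and 4.

Next we let these currents act on the supercurrent $G^+$. This splits $G^+$ into blocks that do not depend on how the theory was constructed. Inside each block we recover the minimal models, up to inner automorphisms and an ambiguity at level 2. Locality of the full theory reduces that ambiguity to one of the moves. Finally, we read off the orbifold data from the decomposition into minimal model representations.

Some ingredients are known. Moves III and V below express the coincidences $A_3=D_3$ and $D_4=A_2\otimes A_2$, and the latter was used in [9]. Free-field identifications of level 2 models, of the kind behind move IV, were used by Nahm and Wendland [11]. We borrow the notion of a frame from Dong, Griess and Höhn [12]. To our knowledge, the completeness of the list of moves is new.

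## 2 Preliminaries

Put $h=k+2$. The level $k$ algebra has $c=3k/h$. Its $NS$ modules are $H_{l,m}$, with $0\le l\le k$, $m\in\mathbb Z_{2h}$ and $l+m$ even. The only identification is $H_{l,m}=H_{k-l,m+h}$. All charges in $H_{l,m}$ equal $m/h$ modulo 1, and for $|m|\le l$ the primary state has

$$\Delta=\frac{l(l+2)-m^2}{4h},\qquad Q=\frac mh. \tag{2.1}$$

We work in the $(NS,NS)$ sector, from which the others follow by spectral flow.

For $\lambda=(w;w^*)\in\mathbb Z_h\times\mathbb Z_h$ define the sector

$$\mathcal H_\lambda=\bigoplus_{l\equiv m\ (2)}H_{l,m}\otimes\bar H_{l,\bar m},\qquad m=w^*-w,\quad \bar m=w^*+w. \tag{2.2}$$

The pair $(m,\bar m)\in\mathbb Z_{2h}^2$ is defined modulo $(h,h)$. For even $h$ we write $\delta=(h/2;h/2)$.

For levels $\mathbf k=(k_1,\dots,k_r)$, with all $k_i\ge1$, the sectors are tensor products of (2.2), labelled by $\lambda=(\mathbf w;\mathbf w^*)$. The mutual locality form of [4] is

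$$b(\lambda,\lambda')=\sum_i\frac{w_iw_i'^*+w_i'w_i^*}{h_i}\mod 1. \tag{2.3}$$

The sector $\mathcal H_0$ is the part of $M_{\mathbf k}$ invariant under all phase symmetries. We use two standard facts about abelian orbifolds [8, 13, 14]; see also Section 5.1 of [10].

**F1.** The $\mathcal H_\lambda$ are pairwise inequivalent, and they are all the irreducible $(NS,NS)$ modules of $\mathcal H_0$. Fusion adds their labels, and their monodromy is $e^{2\pi ib}$.

**F2.** If $b$ vanishes on a subgroup $\Lambda$, then

$$X(\mathbf k,\Lambda)=\bigoplus_{\lambda\in\Lambda}\mathcal H_\lambda \tag{2.4}$$

has a unitary operator product extending the action of $\mathcal H_0$. It is unique up to rescaling the sectors. The irreducible modules of (2.4) are labelled by $\Lambda^\perp/\Lambda$, and the theory is modular invariant exactly when $\Lambda^\perp=\Lambda$.

The models of [4] are those with $\Lambda=G_{adm}\times G^*_{adm}$. General subgroups also describe discrete torsion, the D series, and the sign choices often encoded by adding a factor with $k=0$. The proof below uses neither $\Lambda^\perp=\Lambda$ nor space-time supersymmetry.

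An *isomorphism* is a unitary map that preserves operator products and the left and right currents $T,J,G^\pm$. A *description* of a theory $X$ is an isomorphism with some $X(\mathbf k,\Lambda)$. It gives decompositions $G^\pm=\sum G_i^\pm$ and $J=\sum J_i$. We call the unordered set $\{G_i^+\}$ its left *frame*, and define the right frame likewise.

The labels can almost be read from the $N=2$ representations. The summand of (2.2) with $l\in\{0,1\}$ occurs in no other sector unless $l=k-l$. The exception is $k=2$, $l=1$. There $\mathcal H_0$ contains a field $\chi\bar\chi$, the primary of $H_{2,0}\otimes\bar H_{2,0}$. The odd sectors $\lambda$ and $\lambda+\delta$ consist of the same single module and differ by the sign with which $\chi\bar\chi$ acts.

The holomorphic fields of $X$ are built from the spectral flows $U^n=H_{0,-2n}$ of the vacuum:

$$V=\bigoplus_{\mathbf n\in C}\bigotimes_iU^{n_i},\qquad C=\{\mathbf n:(\mathbf n;-\mathbf n)\in\Lambda\}. \tag{2.5}$$

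We call the elements of $C$ left *words*. The right words are those with $(\mathbf n;\mathbf n)\in\Lambda$. By (2.1), the primary of $U^n$ for $0<n<h$ has

$$\Delta_n=\frac{n(h-n)}h-\frac12,\qquad Q_n=1-\frac{2n}h. \tag{2.6}$$

Locality of two left words means

$$\sum_i\frac{2n_in_i'}{h_i}\in\mathbb Z. \tag{2.7}$$

At level 2 we use free fields. Here $J_i=i\partial\varphi_i/\sqrt2$ and $G_i^\pm\propto\chi_ie^{\pm i\sqrt2\varphi_i}$, where $\chi_i$ is a Majorana fermion. The primaries of $U^{\pm1}$ and $U^2$ are $e^{\pm i\varphi_i/\sqrt2}$ and $\chi_i$. For two such factors put

$$\psi^\pm=e^{\pm i(\varphi_1+\varphi_2)/\sqrt2},\qquad \eta^\pm=e^{\pm i(\varphi_1-\varphi_2)/\sqrt2}=\frac{\eta_1\pm i\eta_2}{\sqrt2}.$$

The currents of the complex fermions $\psi^\pm$, $\eta^\pm$ and $(\chi_1\pm i\chi_2)/\sqrt2$ are $J_1+J_2$, $u=J_1-J_2$ and $s\propto\chi_1\chi_2$. With suitable phases and normalization,

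$$G_1^+=\psi^+\eta^+\chi_1,\qquad G_2^+=i\psi^+\eta^-\chi_2. \tag{2.8}$$

The coefficient of $\eta_a\chi_b$ in $G_1^++G_2^+$ is symmetric in $a,b$. Hence the rotation

$$\rho:\ \chi_a\mapsto\eta_a,\quad\eta_a\mapsto-\chi_a \tag{2.9}$$

preserves $G^\pm$ and $J$, and it exchanges $u$ and $s$.

## 3 Identifications between orbifolds

Consider the following moves on $(\mathbf k,\Lambda)$.

**I.** Permute the factors.

**II.** Exchange the right labels $\bar m_i$ and $\bar m_j$. This is allowed if $k_i=k_j=1$, with $m,\bar m$ read modulo 3. It is also allowed if $k_i=k_j=2$ and $\delta_i+\delta_j\in\Lambda$, and then it acts on labels modulo $\delta_i+\delta_j$.

**III.** If $k_i=2$, apply $\lambda\mapsto\lambda+(w_i+w_i^*)\delta_i$.

**IV.** Let $k_i=k_j=2$, and write the components in these factors as $(w_i,w_j;w_i^*,w_j^*)$. Suppose $\Lambda$ contains

$$D=\langle(2,2;0,0),\ (0,0;2,2)\rangle.$$

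The components of $\Lambda$ in these two factors then define classes in $D^\perp/D\cong\mathbb Z_2^4$. Apply the linear map that exchanges the basis vectors

$$(0,0;2,0)\leftrightarrow(0,0;1,1),\qquad(2,0;2,0)\leftrightarrow(1,-1;-1,1). \tag{3.1}$$

**V.** If $k_i=4$ and $\delta_i\in\Lambda$, replace this factor by two factors of level 1. In each element of $\Lambda$, replace the component $(w;w^*)$ by all $(w_1,w_2;w_1^*,w_2^*)$ with

$$w_1\equiv w_2\equiv w,\qquad w_1^*+w_2^*\equiv-w^*\pmod 3. \tag{3.2}$$

We call data *reduced* if move V cannot be applied. Any data become reduced after finitely many applications of it.

We call a set of factors *toroidal* if its central charge is 3. Its levels are then $(1,1,1)$, $(1,4)$ or $(2,2)$.

**Theorem.**

(a) *Moves I–V do not change the isomorphism class of $X(\mathbf k,\Lambda)$.*

(b) *Let $(\mathbf k,\Lambda)$ and $(\mathbf k',\Lambda')$ be reduced, and suppose neither $\mathbf k$ nor $\mathbf k'$ contains two disjoint toroidal sets. If $X(\mathbf k,\Lambda)\cong X(\mathbf k',\Lambda')$, the data are related by a chain of moves I–IV.*

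(c) *Let $c=9$, and let $\mathbf k$ contain a level other than 1, 2 and 4. Then, for arbitrary $\Lambda,\mathbf k',\Lambda'$, the two theories are isomorphic if and only if their reduced data are related by moves I–IV.*

There are 168 products with $c=9$ [15]. Those using only levels 1, 2 and 4 correspond to the solutions of $n_1+\frac32n_2+2n_4=9$, where $n_k$ is the number of factors of level $k$. For $n_2=0,2,4,6$ there are $5,4,2,1$ solutions. Thus (c) covers the other 156 products.

Part (a) is proved in Appendix A.1, and parts (b) and (c) in Sections 4–6. From now on all data are reduced, unless stated otherwise.

## 4 Neutral currents

Let $\mathfrak g$ be the Lie algebra of holomorphic fields with $\Delta=1$ and $Q=0$. It does not depend on the description. By unitarity it is the complexification of a compact Lie algebra. For Hermitian $x\in\mathfrak g$, the operator $e^{ix_0}$ preserves the operator product of $X$, the current $J$ and all right-moving currents. We call these automorphisms and their products *inner*. An inner automorphism that fixes $G^\pm$ turns a description into another one with the same data.

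As shown in Appendix A.2, for any data $\mathfrak g$ is spanned by the $J_i$ and the currents in Table 1, with their conjugates. A current is present exactly when its word lies in $C$.

**Table 1.** Extra neutral currents. The entries of a word at all other factors are zero.

| Levels | Word, up to sign | Currents |
|---|---|---|
| $(4)$ | $(3)$ | the primary |
| $(4,1)$ | $(2,-1)$ | the primary |
| $(2,2)$ | $(2,2)$ | the primary |
| $(2,2,2)$ | $(1,-1,2)$ | the primary |
| a toroidal set | all entries $1$ | $G^-_{i,-1/2}$ on the primary, for each $i$ in the set |
| two disjoint toroidal sets | $1$ on one set, $-1$ on the other | the primary |

For reduced data the word $(3)$ is absent. So is the word $(1,1)$ on levels $(4,1)$, since three times it is $(3,0)$.

We shall also need the following fact.

**Lemma.** *If $k_j\ne2$, then up to a factor $G_j^+$ is the only state of $V$ with $\Delta=\frac32$, $Q_j=1$ and all other $Q_i=0$.*

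*Proof.* Integer charges force $n_i\in\{0,h_i/2\}$ for every $i$. If $n_j=0$, factor $j$ contributes at least $\frac32$ to $\Delta$, with equality only for $G_j^+$. If $n_j=h_j/2$, it contributes at least $\frac{k_j}4+\frac12\ge\frac32$. In both cases the other factors are in the vacuum. The second case is then the excluded word $(3)$ at level 4. ∎

Now assume the hypothesis of (b). It removes the last line of Table 1 and allows at most three factors of level 2.

By (2.7), two words of the forms $\pm(2,-1)$ and $\pm(1,1,1)$ have disjoint supports unless they agree up to sign. At level 2, condition (2.7) forces all listed words with odd entries to have them on the same pair of factors. The listed level 2 words in $C$, together with zero, therefore form a subgroup of $\langle(1,1,0),(0,2,2)\rangle$, for a suitable numbering.

Join two factors whenever a listed word in $C$ involves both, and call the connected components *blocks*. Then $\mathfrak g=\bigoplus_B\mathfrak g_B$, with the possibilities in Table 2.

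**Table 2.** Blocks.

| Type | Levels | Generating words | $\mathfrak g_B$ | Fermions rotated by $\mathfrak g_B$ |
|---|---|---|---|---|
| 1 | one factor | none | $u(1)$ | |
| 2 | $(4,1)$ | $(2,-1)$ | $u(1)\oplus su(2)$ | |
| 3 | $(1,1,1)$ | $(1,1,1)$ | $u(1)\oplus su(3)$ | |
| 4 | $(2,2)$ | $(2,2)$ | $u(1)^3$ | |
| 5 | $(2,2)$ | $(1,1)$ | $u(1)\oplus so(4)$ | $\chi_1,\chi_2,\eta_1,\eta_2$ |
| 6a | $(2,2,2)$ | $(2,2,0),(0,2,2)$ | $u(1)^3\oplus so(3)$ | $\chi_1,\chi_2,\chi_3$ |
| 6b | $(2,2,2)$ | $(1,-1,2)$ | $u(1)^3\oplus so(3)$ | $\eta_1,\eta_2,\chi_3$ |
| 7 | $(2,2,2)$ | $(1,1,0),(0,2,2)$ | $u(1)^2\oplus so(5)$ | $\chi_1,\chi_2,\chi_3,\eta_1,\eta_2$ |

In types 2 and 3 the algebra is read from the charges of the currents, which are its roots. In types 4–7 the extra currents are fermion bilinears, and the last column lists the vector representation of the semisimple part. We write $J_B$ and $G_B^+$ for the sums of $J_i$ and $G_i^+$ over a block.

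## 5 Reconstruction of the minimal models

Suppose $X$ has two descriptions satisfying the hypothesis of (b). We show that, after inner automorphisms fixing $G^\pm,\bar G^\pm$ and applications of move IV, they have the same frames.

### The blocks are the same

Let $W$ be the $\mathfrak g$-module generated by $G^+$. It contains each $G_i^+=(J_i)_0G^+$, and it splits as $W=\bigoplus W_B$. The algebra $\mathfrak g_B$ annihilates the other summands, and $J_B$ acts as the identity on $W_B$. The action of $\mathfrak g_B$ on $W_B$ is faithful, since in every type the weights span the dual of a Cartan subalgebra.

Any two splittings of $(\mathfrak g,W)$ with these properties have a common refinement. Indeed, each $W_B$ is a sum of isotypic components of $W$, so $W=\bigoplus W_B\cap W_{B'}$. Faithfulness then gives $\mathfrak g=\bigoplus\mathfrak g_B\cap\mathfrak g_{B'}$.

No block splits further:

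- A splitting would divide $J_B$ into two nonzero central elements. This excludes types 1, 2, 3 and 5.
- In type 4 the weights under $(J_B,u,s)$ are $(1,\pm1,\pm1)$. They cannot be divided into two sets spanning complementary subspaces.
- In types 6 and 7 the simple ideal acts nontrivially on every irreducible constituent of $W_B$.

Hence $\mathfrak g_B$, $J_B$ and $G_B^+$ are the same in both descriptions. So is the type, provided 6a and 6b are not distinguished.

### The frames inside a block

Appendix A.3 proves the following.

- In types 1, 2, 3, 5 and 7 the two frames are related by an inner automorphism fixing $G^\pm$.
- In type 4 the second frame is either the first frame $F$ or $\rho F$.
- In type 6 there is a canonical frame $F_0$. A frame of type 6a equals $F_0$. A frame of type 6b equals $\rho_{ab}F_0$, where $\rho_{ab}$ is (2.9) for a pair $a,b$ of factors of $F_0$.

The same holds on the right. After applying the inner automorphisms, only types 4 and 6 remain to be considered.

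### Locality at level 2

Call two level 2 factors *linked* if $\delta_i+\delta_j\in\Lambda$. Equivalently, $(2,2)$ on these factors is a left word, and equivalently it is a right word. In types 6a and 7 all three pairs are linked. In types 4, 5 and 6b exactly one pair is linked. Thus a level 2 block with more than one factor occurs on the left exactly when one occurs on the right. We use the fields $\chi_i\bar\chi_i$ and $\chi_i'\bar\chi_i'$ of the two descriptions.

First we show that *the frames cannot agree on one side and differ in a type 4 block on the other*. Suppose they agree on the left and differ by $\rho$ on the right, with linked pair $1,2$. The second description then provides a field $\chi_a\bar\eta$ with $a\in\{1,2\}$. In the first description, its sector is the sum of $\delta_a$ and the right word $\pm(1,-1)$. This sum is the right word $\pm(1,1)$. So the block is not of type 4, a contradiction.

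There are now three cases.

*Both blocks have three factors.* If one of them has type 6b in a description, only one pair is linked, so the other has type 6b as well. The sum of the left and right words $(1,-1,2)$ is $(2,2,0;0,0,0)$. Together with $\delta_1+\delta_2$ it generates $D$. Move IV therefore applies, and it changes both frames to the canonical ones. After this is done wherever needed, each block has type 6a or 7, and the frames agree.

*One block has three factors and the other has two.* Let the left block be the larger one. Only one pair is linked, so the left frames are $\rho_{ab}F_0$ and $\rho_{a'b'}F_0$. Take index 1 in the linked pair of each description. In the bosons of $F_0$, the fermions $\chi_1$ and $\chi_1'$ are combinations of

$$e^{\pm i(\varphi_a-\varphi_b)/\sqrt2}\qquad\text{and}\qquad e^{\pm i(\varphi_{a'}-\varphi_{b'})/\sqrt2}.$$

If the pairs differ, they share exactly one index, and these fields have monodromy $-1$. But $\bar\chi_1$ and $\bar\chi_1'$ are combinations of the four free fermions of the right block, and have no monodromy. This contradicts the locality of $\chi_1\bar\chi_1$ with $\chi_1'\bar\chi_1'$. So the left frames agree, and by the preceding observation so do the right frames.

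*Both blocks have two factors.* The frames agree on both sides or differ by $\rho$ on both sides. In the second case $X$ contains a field $\eta\bar\eta$. Its components lie in the sectors $\pm(1,-1;-1,1)\pm(1,-1;1,-1)$. Any one of these, together with $\delta_1+\delta_2$, generates $D$. Move IV applies and makes the frames agree.

## 6 Reconstruction of the group

We may now assume that the two descriptions have the same left and right frames. By move I we number the left factors in the same way. The second description then pairs left factor $i$ with right factor $\pi(i)$ of the first, where $\pi$ preserves levels.

For $k_i\ge2$, the second description contains $H_{2,0}\otimes\bar H_{2,0}$ on left factor $i$ and right factor $\pi(i)$, with the vacuum elsewhere. In the first description, the left and right values of $l$ in each factor agree up to $l\to k-l$. Therefore:

- If $k_i\ge3$, then $2\notin\{0,k_i\}$, so $\pi(i)=i$.
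- If $k_i=2$ and $\pi(i)\neq i$, the module lies in the sector $\delta_i+\delta_{\pi(i)}$. So $i$ and $\pi(i)$ are linked.

Being linked is transitive and is preserved by move II. At level 1 that move is always allowed. Hence $\pi$ can be removed by a chain of moves II.

At each level 2 factor, the module $H_{2,0}\otimes\bar H_{2,0}$, with the vacuum elsewhere, occurs once in $X$. So $\chi_i\bar\chi_i$ and $\chi_i'\bar\chi_i'$ are proportional, and the identity term in their operator products shows that they agree up to sign. Move III makes all these signs positive.

By Section 2, the label of a sector is determined by its summand with all $l_i\in\{0,1\}$, together with the action of the fields $\chi_i\bar\chi_i$. These are now the same in both descriptions. Therefore $\Lambda=\Lambda'$, which proves (b).

For (c), note that move V does not affect levels other than 4. If $c=9$ and there are two disjoint toroidal sets, the remaining factors form a third, so all levels are 1, 2 or 4. Thus $\mathbf k$ satisfies the hypothesis of (b). It remains to show that $\mathbf k'$ also contains a level other than 1, 2 and 4.

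Let $k_i\notin\{1,2,4\}$. No word of Table 1 involves factor $i$. So $J_i$ is central in $\mathfrak g$, and $(J_i)_0$ is the orthogonal projection of $W$ onto the line spanned by $G_i^+$. In the sum

$$G_i^+=\sum_j(J_i)_0G_j'^+$$

the terms have different charges under the $J'_j$. Since $G_i^+$ is an eigenvector of all of $\mathfrak g$, only one term survives, say the $j$-th. The squared norm of a supercurrent is proportional to its central charge, so $c_j'\ge c_i\ge\frac95$ and $k_j'\ne2$. The Lemma now gives $G_j'^+=G_i^+$, and hence $k_j'=k_i$. This proves (c).

## 7 Mirror symmetry and symmetry groups

The mirror of a theory is obtained by $\bar J\to-\bar J$ and $\bar G^+\leftrightarrow\bar G^-$, which sends $\bar m\to-\bar m$. The known mirror theorem [3, 4, 10] identifies the mirror of $X(\mathbf k,\Lambda)$ with $X(\mathbf k,\Lambda^*)$, where

$$\Lambda^*=\{(\mathbf w^*;\mathbf w):(\mathbf w;\mathbf w^*)\in\Lambda\}.$$

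Under the hypothesis of (c), we obtain its converse: *$X(\mathbf k',\Lambda')$ is mirror to $X(\mathbf k,\Lambda)$ only if the data $(\mathbf k',\Lambda')$ and $(\mathbf k,\Lambda^*)$ are related by the moves.*

The data $G_{adm}\times G^*_{adm}$ are always reduced. Indeed, a vector with a single entry 3 at level 4 has self-pairing $9/6$, so it cannot lie in both groups. Suppose, in addition to the hypothesis of (c), that no level equals 2 and at most one equals 1. Then only move I is available, and

$$M_{\mathbf k'}/G'_{adm}\ \text{ is mirror to }\ M_{\mathbf k}/G_{adm}\iff(\mathbf k',G'_{adm})\ \text{ is a permutation of }\ (\mathbf k,G^*_{adm}). \tag{7.1}$$

Some restriction on the levels is necessary here. Let $k_1=k_2=1$ and $\beta=(1,\dots,1)$. On the components antisymmetric in these two factors, move II acts by $(w;w^*)\to(-w^*;-w)$. So the groups $\langle\beta\rangle$ and $\langle\beta,(1,-1,0,\dots,0)\rangle$ give isomorphic theories. In particular, the 103692 orbifolds of $(1)^9$ listed in [9] are not all distinct up to isomorphism.

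### Symmetry groups

Let $P$ be the group of automorphisms of $\mathcal H_0$ generated by permutations of equal levels, move II at level 1, and move III. Suppose that no left or right word of $X=X(\mathbf k,\Lambda)$ appears in Table 1. Then, at any central charge, there is an exact sequence

$$1\to\mathrm{Hom}(\Lambda,U(1))\to\mathrm{Aut}\,X\to\mathrm{Stab}_P(\Lambda)\to1. \tag{7.2}$$

To prove this, note that all blocks have type 1, so an automorphism preserves both frames. By Section 6, it acts on the factors and on the fields $\chi_i\bar\chi_i$ as an element of $P$. This element stabilizes $\Lambda$. By F2, every element of the stabilizer lifts to an automorphism.

It remains to consider an automorphism fixing all $G_i^\pm$, $\bar G_i^\pm$ and $\chi_i\bar\chi_i$. For $k_i\ge3$, the module $H_{2,0}\otimes\bar H_{2,0}$ on factor $i$, with the vacuum elsewhere, occurs once in $X$. At level 4 this uses $\delta_i\notin\Lambda$. The automorphism acts on this module by a scalar.

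In the diagonal minimal model every coupling allowed by the fusion rules is nonzero [16]. The module therefore appears in its own square, so the scalar is 1. Moreover, these modules and the fixed fields generate $\mathcal H_0$. By F1 the automorphism acts by a scalar on each $\mathcal H_\lambda$, and these scalars form a character of $\Lambda$. This proves (7.2).

For the Gepner quintic, (7.2) gives $|\mathrm{Aut}\,X|=5^5\cdot5!=375000$. So it has no symmetries beyond the phase, quantum and permutation symmetries. For the K3 models $(1)^6$ and $(2)^4$, the corresponding statement for $N=(2,1)$ symmetries is given by Ooguri and Yamashita [17].

### Orbifolds of the quintic

For $\mathbf k=(3,3,3,3,3)$, the modular invariant supersymmetric theories correspond to subgroups $\Lambda=\Lambda^\perp$ containing $(\beta;0)$ and $(0;\beta)$. Put $E=\beta^\perp/\langle\beta\rangle$, a three-dimensional orthogonal space over $\mathbb F_5$. In the coordinates $(m,\bar m)$, these subgroups are the maximal isotropic subspaces of $E\oplus E$ with the difference form.

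The group $O(E)$ has order 240 and equals $S_5\times\{\pm1\}$. The subgroup $S_5\cong PGL_2(5)$ is 2-transitive on the six isotropic lines. There are two kinds of subspace.

- Graphs of elements of $O(E)$. They form $7\cdot2=14$ orbits under $S_5$.
- Subspaces given by two isotropic lines $L,L'$ and one of the two isometries $L^\perp/L\to L'^\perp/L'$. There are two orbits of pairs $(L,L')$. The stabilizer of a pair fixes both isometries, since the two quotients are canonically identified: they are equal if $L=L'$, and both are $(L+L')^\perp$ otherwise. This gives 4 orbits.

By the Theorem there are exactly **18** non-isomorphic theories. The mirror map reverses the sign of the isometry, so they form nine mirror pairs and none is self-mirror.

## 8 Conclusion

The data that solve the locality conditions, taken modulo moves I–V, are a complete invariant of the theory for every abelian phase orbifold of 156 of the 168 products with $c=9$. In these cases the construction of [4] becomes a classification up to isomorphism, and its mirror theorem has a converse.

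We have not settled the twelve products made only of levels 1, 2 and 4. The moves remain isomorphisms there. The converse also holds when neither description has a word from Table 1, because all blocks then have type 1 and Section 6 applies unchanged. In general, however, these products can have larger blocks, and further moves may be needed. We have also not treated the $E_7$ invariant or orbifolds by permutations.

## 9 Appendix

**A.1.** Here we prove part (a).

Suppose $D\subset\Lambda$. An isomorphism $X(\mathbf k,D)\to X(\mathbf k',D')$ identifies the groups of modules $D^\perp/D$ and $D'^\perp/D'$. It takes $\Lambda/D$ to a subgroup $\Lambda'/D'$. By the uniqueness in F2, it extends to an isomorphism $X(\mathbf k,\Lambda)\to X(\mathbf k',\Lambda')$. So for each move it is enough to find an isomorphism for a small $D$ and compute its action on the labels.

*Move I, and move II at level 1.* Take $D=0$ and permute tensor factors. At level 1, $\mathcal H_0$ is the product of the left and right vacuum modules, so the right factors can be exchanged alone.

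*Move III.* At level 2,

$$\mathcal H_0=(H_{0,0}\otimes\bar H_{0,0})\oplus(H_{2,0}\otimes\bar H_{2,0}).$$

Changing the sign of the second summand is an automorphism. By Section 2, it fixes the even labels and shifts the odd ones by $\delta$.

*Move II at level 2.* Take $D=\langle\delta_i+\delta_j\rangle$. On the two factors, $X(\mathbf k,D)$ is generated over the $N=2$ algebras by the even products of $\chi_i,\chi_j,\bar\chi_i,\bar\chi_j$. Exchanging the right factors is an automorphism of it. The induced map on labels agrees with move II on even labels, and up to $\delta_i$ on odd ones. Both maps are homomorphisms, so they are equal or differ by move III. In either case move II is an isomorphism.

*Move IV.* On the two factors, $X(\mathbf k,D)$ is generated by the supercurrents (2.8), their right counterparts, and the fields $\chi_a\bar\chi_b$ and $\eta_a\bar\eta_b$. It is the free fermion theory with charge lattice

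$$\Gamma=\{(Q,u,s\,|\,\bar Q,\bar u,\bar s)\in\mathbb Z^6:\ Q+\bar Q\equiv u+\bar u\equiv s+\bar s\pmod2\}.$$

Applying $\rho$ on both sides is an automorphism of this theory that preserves the total $N=2$ currents. The sixteen modules are the cosets in $\Gamma^*/\Gamma$. The four labels in (3.1), in order, have representatives

$$\tfrac12(1,1,0|1,1,0),\qquad\tfrac12(1,0,1|1,0,\pm1),\qquad(0,0,1|0,0,0),\qquad(0,1,0|0,0,0).$$

The sign depends on the convention for $\bar s$. The automorphism exchanges $u\leftrightarrow s$ and $\bar u\leftrightarrow\bar s$. For the upper sign this is (3.1). For the lower sign it is (3.1) conjugated by move III. So move IV is an isomorphism. It replaces both frames by their images under $\rho$, as used in Section 5.

*Move V.* The product of two level 1 algebras decomposes under its diagonal level 4 algebra as $H_{0,0}\oplus H_{4,0}$. Its modules with charges $\pm(\frac13,-\frac13)$ both restrict to $H_{2,0}$. At level 4,

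$$\mathcal H_0\oplus\mathcal H_\delta=(H_{0,0}\oplus H_{4,0})\otimes(\bar H_{0,0}\oplus\bar H_{4,0})\ \oplus\ 2\,H_{2,0}\otimes\bar H_{2,0}.$$

This is the theory on levels $(1,1)$ with $D'=\{(0,0;t,-t)\}$, for a suitable numbering of the right factors.

In both descriptions the nine modules are distinguished by $(Q,\bar Q)$ modulo 1. At level 4, with $w+w^*$ even, these charges are $(w^*\mp w)/6$. At levels $(1,1)$, with $w_1=w_2$, they are $(w_1^*+w_2^*\mp2w_1)/3$. Equating them gives (3.2).

**A.2.** Here we derive Table 1.

The weight-one states of the vacuum sector are the $J_i$. In any other summand of (2.5), a neutral current is either the product of the primaries or a level $\frac12$ descendant of that product.

By (2.6), $\Delta_n\ge|Q_n|/2$, with equality for $n\neq0$ exactly when $n=\pm1$. In that case $|Q_n|=1-2/h=c/3$.

For a descendant, the product of primaries has $\Delta=\frac12$ and $Q=\pm1$. So all its nonzero entries equal $1$, or all equal $-1$, and its support is a toroidal set. This gives the fifth line of the table.

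Now let the product of primaries have $\Delta=1$ and $Q=0$. Let $p_\pm$ be the sum of $1-2/h_i$ over the entries equal to $\pm1$. Each term of these sums lies in $\{\frac13,\frac12,\frac35,\dots\}$. If there are no other nonzero entries, then $p_+=p_-=1$, which gives the last line.

Up to sign, the other entries with $\Delta_n\le1$ are as follows.

| $(h,n)$ | $(4,2)$ | $(5,2)$ | $(6,2)$ | $(7,2)$ | $(8,2)$ | $(6,3)$ |
|---|---|---|---|---|---|---|
| $\Delta_n$ | $1/2$ | $7/10$ | $5/6$ | $13/14$ | $1$ | $1$ |
| $Q_n$ | $0$ | $1/5$ | $1/3$ | $3/7$ | $1/2$ | $0$ |

Two such entries can occur together only as the word $(2,2)$ on levels $(2,2)$. If there is exactly one, then

$$p_\pm=1-\Delta_n\mp Q_n/2.$$

For $(h,n)=(7,2)$ and $(8,2)$ this makes $p_+$ negative. For $(5,2)$ it gives $p_+=\frac15$, which is impossible. The remaining cases $(4,2)$, $(6,2)$ and $(6,3)$ give $(p_+,p_-)=(\frac12,\frac12)$, $(0,\frac13)$ and $(0,0)$. These are the words $(1,-1,2)$, $(2,-1)$ and $(3)$.

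**A.3.** Here we compare two frames in a block. Primes refer to the second frame. We use the two-point function as the inner product on currents, so that $\langle J_i,J_j\rangle=\delta_{ij}c_i/3$. In type 1 there is nothing to prove.

*Types 2 and 3.* The $J_i$ span a Cartan subalgebra of $\mathfrak g_B$, and so do the $J_i'$. Choose an inner automorphism $g$ taking the second to the first. It fixes the central element $J_B$.

In type 2 the Cartan subalgebra is a plane. There are exactly two ways to write $J_B$ in it as a sum of orthogonal vectors of squared lengths $\frac23$ and $\frac13$. The Weyl reflection exchanges them.

In type 3 the roots are $\pm(J_B-3J_i)$. They determine the set $\{J_i-J_B/3\}$ up to an overall sign, and a Weyl reflection reverses that sign.

In both types we may therefore assume $gJ_i'=J_i$. By the Lemma, $gG_i'^+$ equals $G_i^+$ up to a phase. The phases are removed by a further automorphism $\exp(i\sum\theta_i(J_i)_0)$. The resulting inner automorphism takes one frame to the other, and so it fixes their common sum $G_B^+$.

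*Type 4.* The currents $u,s$ are an orthonormal basis of the plane orthogonal to $J_B$. By (2.8), $G_B^+$ has four components, with weights $(u,s)=(\pm1,\pm1)$. The same holds for $u',s'$, so $u'$ is $\pm u$ or $\pm s$. The frame consists of the two eigencomponents of $G_B^+$ under $u'$. It is therefore $F$ or $\rho F$.

*Type 5.* The currents $J_B,u,s$ span a Cartan subalgebra, and the roots are $\pm u\pm s$. The Weyl group contains $u\leftrightarrow s$ and the overall sign change. So we can find an inner $g$ with $gu'=u$ and $gs'=\pm s$.

A state with $\Delta=\frac32$ and weight $(1,\pm1,\pm1)$ is a pure exponential of these three bosons, hence unique up to a factor. Each $G_a'^+$ has two components of equal norm under $s'$. Therefore, up to phases,

$$gG_1'^+=\psi^+\eta^+\xi_1,\qquad gG_2'^+=\psi^+\eta^-\xi_2,$$

where $\xi_1,\xi_2$ are real unit combinations of $\chi_1,\chi_2$. The operator product of $G_1'^+$ with $G_2'^-$ is regular, which forces $\xi_1$ and $\xi_2$ to be orthogonal. A rotation generated by $s$ takes them to $\chi_1$ and $\pm\chi_2$. The currents $J_1,J_2$ then remove the phases.

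*Type 6.* Let $F_0$ be the set of weight components of $G_B^+$ under the centre of $\mathfrak g_B$. In type 6a the centre is spanned by $J_1,J_2,J_3$, so the frame is $F_0$.

In type 6b the centre is spanned by $J_1+J_2$, $s$ and $J_3$. This is also the span of the currents of $\rho_{12}F$, so $\rho_{12}F=F_0$. Since $\rho^2$ fixes both supercurrents (2.8), $F$ is obtained from $F_0$ by applying $\rho$ to a pair of its factors.

*Type 7.* The centre is spanned by $J_1+J_2$ and $J_3$. The weight components of $G_B^+$ under it are $G_1^++G_2^+$ and $G_3^+$, which have different norms. So $G_3^+$ belongs to both frames. Its annihilator in $\mathfrak g_B$ is the algebra $u(1)\oplus so(4)$ of the first two factors, and the argument for type 5 applies.
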